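# Vanishing viscosity and surface tension for compressible viscoelastic free-boundary flows: sharp threshold and optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gu and Mei proved viscosity-independent estimates and the inviscid limit for two-dimensional compressible neo-Hookean viscoelastic flow with a free boundary and fixed surface tension. We prove estimates that are uniform in both the viscosity $\varepsilon$ and the surface tension $\sigma$, in every dimension and on every smooth bounded domain. Near $\varepsilon=\sigma=0$ we assume that the slowest elastic surface wave has positive squared speed. This threshold is sharp: if the squared speed is negative at one boundary point, uniform estimates fail within time $(\varepsilon+\sigma)|\log(\varepsilon+\sigma)|^4$. We also obtain the optimal convergence rate, and show that solutions are $C^\infty$ in $(\varepsilon,\sigma)$ up to $\varepsilon=0$ for as long as the inviscid solution is smooth and stable.

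## 1. Introduction

### 1.1. The problem

Let $d\ge2$. Let $\Omega$ be a smooth bounded domain in $\mathbb R^d$, or the slab $\mathbb T^{d-1}\times(0,1)$, with boundary $\Gamma$ and outer unit normal $N$. The unknown is the flow map $\eta(t,x)\in\mathbb R^d$; on the slab, $\eta-x$ is periodic. Given a reference density $\bar\rho(x)>0$, put
$$F=\nabla\eta,\quad J=\det F>0,\quad \rho=\bar\rho/J,\quad \nu=(\operatorname{cof}F)N,\quad n=\nu/|\nu|.$$
Let $g$ be the metric induced by $\eta$ on $\Gamma$, and define the mean curvature by $\Delta_g\eta=Hn$. The Lagrangian form of the problem in [GM] is
$$\bar\rho\,\eta_{tt}=\operatorname{div}P\ \text{ in }\Omega,\qquad PN=\sigma H\nu\ \text{ on }\Gamma,\qquad(\eta,\eta_t)|_{t=0}=(\eta_0,v_0),\tag{1.1}$$
where $P=P^e+\varepsilon V\nabla\eta_t$ and
$$P^e=\bar\rho F-q(\rho)\operatorname{cof}F,\qquad VX=\big(2\mu\operatorname{sym}(XF^{-1})+\lambda\operatorname{tr}(XF^{-1})I\big)\operatorname{cof}F .$$
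Here $\varepsilon,\sigma\in[0,1]$, $\mu>0$, $2\mu+d\lambda>0$, and $q=p+1-p_e$ with $p_e$ constant. The pressure $p$ is any smooth function on $(0,\infty)$ with $p'>0$.

Smooth data determine all $\partial_t^j\eta(0)$ through the interior equation. We call them *compatible* if $\partial_t^j(PN-\sigma H\nu)|_{t=0}=0$ on $\Gamma$ for all $j\ge0$.

### 1.2. Known results

The best previous result on the inviscid limit of (1.1) known to us is that of Gu and Mei [GM]. For the two-dimensional slab, $p=\rho^\gamma$ and fixed $\sigma>0$, they prove $\varepsilon$-independent Sobolev estimates by differentiating the equation $m\ge4$ times. Convergence follows by compactness, on a short time interval and without a rate. Their work builds on that of Gu and Lei [GL] for the two-dimensional incompressible problem, also with fixed $\sigma>0$.

Fixed boundaries were treated in [WX, GWX]. Estimates uniform in $\sigma$ are known for the compressible Navier–Stokes equations in conormal spaces [MWX], and for incompressible elastodynamics with the degenerate constraint $F^Tn=0$ [X]. For $\varepsilon=\sigma=0$, local existence under a coercivity assumption is classical [SN]. So is the linear theory of surface waves and surface instability in prestressed solids [B, CJ, SS].

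### 1.3. Results

Write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\Omega)$ and $H^s(\Gamma)$, with $\|\cdot\|=\|\cdot\|_0$. Set
$$[\![f]\!]_k^2=\sum_{j\le k}\|\partial_t^jf\|_{k-j}^2,\qquad X_m=\|\bar\rho\|_m^2+[\![\eta]\!]_{m+1}^2+\sigma\sum_{j\le m}|\partial_t^jn|_{m-j}^2,\qquad m_0=\lfloor d/2\rfloor+2 .$$
On $\Gamma$, put $B=FF^T$ and $b_n=n\cdot Bn$. Let $b_\tau$ be the minimum of $\xi\cdot B\xi$ over unit vectors $\xi\perp n$. Let $s_R$ be the root in $(0,1)$ of Rayleigh's equation
$$s^3-8s^2+24s-16+16\theta(1-s)=0,\qquad\theta=\frac{b_n}{b_n+p'(\rho)}.\tag{1.2}$$
The left side is concave on $[0,1]$, negative at $0$ and positive at $1$, so this root is unique. Define
$$\beta=b_\tau-(1-s_R)\,b_n .$$
At a traction-free point, $\beta$ is the squared speed of the slowest surface wave.

**Theorem 1 (uniform estimates).** For $M\ge1$ and $\delta>0$ there is $T=T(M,\delta)>0$ with the following property. Let $(\varepsilon,\sigma)\in[0,1]^2$. Let the data be compatible, with $X_{m_0}(0)\le M$, $\bar\rho\ge1/M$, $J(0)\ge1/M$ and
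$$\max\{\varepsilon,\ \sigma,\ \min_\Gamma\beta(0)\}\ge\delta.\tag{1.3}$$
Then (1.1) has a unique smooth solution on $[0,T]$. For every $m\ge m_0$,
$$\sup_{[0,T]}X_m+\varepsilon^2\int_0^T[\![\nabla\eta_t]\!]_m^2\,dt\le C(m,M,\delta,X_m(0)).$$

For fixed $\sigma>0$, condition (1.3) is automatic. For $d=2,3$ we have $m_0=3$, one derivative fewer than in [GM].

**Theorem 2 (rate).** Let $\eta,\eta'$ be two solutions from Theorem 1, both with $X_{m_0+1}(0)\le M$. Then, with $C=C(M,\delta)$,
$$\sup_{[0,T]}[\![\eta-\eta']\!]_1\le C\big(|\varepsilon-\varepsilon'|+|\sigma-\sigma'|+\|\bar\rho-\bar\rho'\|+\|\eta_0-\eta_0'\|_{3/2}+\|v_0-v_0'\|\big).$$

By interpolation, such solutions converge in $C([0,T];H^s)$, $s<m+1$, whenever the parameters converge, the data converge in $L^2$, and $X_m(0)$ is bounded for some $m\ge m_0+1$. The limit is a classical solution of the limit problem. This covers $\varepsilon\to0$, $\sigma\to0$, and the joint limit along any path.

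**Theorem 3 (no boundary layer at any order).** Let $\eta^0$ be a smooth solution with $(\varepsilon,\sigma)=(0,\sigma_0)$, $0\le\sigma_0<1$, on an arbitrary interval $[0,T]$. If $\sigma_0=0$, assume $\beta>0$ on $[0,T]\times\Gamma$. Keep $\bar\rho$ fixed.

1. The data of $\eta^0$ extend to a family of compatible data that is $C^\infty$ in $(\varepsilon,\sigma,x)$, for $\varepsilon,\sigma\ge0$ near $(0,\sigma_0)$.
2. For any such family and $(\varepsilon,\sigma)$ near $(0,\sigma_0)$, the solution exists on all of $[0,T]$ and is $C^\infty$ in $(\varepsilon,\sigma,t,x)$. In particular, $\|\eta-\eta^0\|_{C^k}\le C_k(\varepsilon+|\sigma-\sigma_0|)$ for all $k$.
3. The order $\varepsilon$ is exact unless $\eta^0$ moves rigidly. The order $|\sigma-\sigma_0|$ is exact unless $H\equiv0$.

**Theorem 4 (sharpness of the threshold).** Let $U=(\eta_0,v_0)$ be compatible for $\varepsilon=\sigma=0$, with $\beta(0)<0$ at some point of $\Gamma$. For small $h=\varepsilon+\sigma>0$ there are compatible data, within $O(h)$ of $U$ in every $C^k$, whose solutions satisfy
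$$\sup_{0\le t\le h|\log h|^4}[\![\eta]\!]_{m_0+2}\longrightarrow\infty\qquad(h\to0).$$
The supremum is read as $\infty$ if there is no smooth solution on this interval.

Both cases occur in the setting of [GM]. We have $\beta>0$ whenever $b_\tau\ge b_n$. On the other hand, $\eta=(x_1,\dots,x_{d-1},kx_d)$ with constant density is an equilibrium on the slab if $q(\rho)=\rho k^2$. For $p=\rho^\gamma$, $\gamma>1$, and large $\rho$, this gives $k^2\ge12$. Since (1.2) implies $s_R<11/12$, we then have $\beta<0$.

Unlike [GM], we assume that the data are smooth and compatible to all orders. This assumption is qualitative: the constants in Theorems 1 and 2 depend only on the norms stated. We do not treat the borderline case $\min\beta=0$ near $\varepsilon=\sigma=0$.

From [GL, GM] we take two ideas: the pressure terms on the boundary have a symmetric structure, and elasticity controls normal derivatives. We absorb those boundary terms into a bulk null Lagrangian. We treat the curvature with a scalar good unknown, in the spirit of [A]. A single energy inequality then serves for all four theorems.

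## 2. Notation and coercivity

We write $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ products on $\Omega$ and $\Gamma$, and $\|u\|_*^2=(\bar\rho u,u)$.

Extend $N$ as the gradient of the signed distance times a cutoff, with $|N|\le1$. Put $\partial_N=N\cdot\nabla$, $Z_0=\partial_t$ and $Z_i=\partial_i-N_i\partial_N$. The fields $Z_1,\dots,Z_d$ are tangent to $\Gamma$ and span $T\Gamma$. They span $\mathbb R^d$ where $|N|<1$. We write $Z^\alpha$ for a word in $Z_0,\dots,Z_d$, and $Z^j$ for any word of length $j$.

Geometric quantities such as $n$ and $H$ are extended to $\Omega$ by computing them on hypersurfaces parallel to $\Gamma$ and cutting off. In local coordinates on $\Gamma$, put $\tau^a=g^{ab}\partial_b\eta$. Let
$$\mathcal L=|\nu|\Delta_g,\qquad \ell(\psi)=-\langle\mathcal L\psi,\psi\rangle=\int_\Gamma|\nu|g^{ab}\partial_a\psi\,\partial_b\psi .$$

The tensor $\mathbb D=D^2\det(F)$ is symmetric. It satisfies $\operatorname{div}(\mathbb D\nabla u)=0$ by Piola's identity, and $(\mathbb D(a\otimes\xi))\xi=0$. Given a function $\pi$, set
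$$\mathbb A=D_FP^e=\bar\rho\,\mathrm{Id}+\frac{\rho p'}{J}\operatorname{cof}F\otimes\operatorname{cof}F-q\mathbb D,\qquad A=\mathbb A-\pi\mathbb D .$$
The first variations in a direction $u$ are
$$\delta\nu=(\mathbb D\nabla u)N=|\nu|\big((\tau^a\cdot\partial_au)n-(n\cdot\partial_au)\tau^a\big),\qquad \delta H=\Delta_g(n\cdot u)-\Delta_gn\cdot u.\tag{2.1}$$
Codazzi's equation gives
$$-\Delta_gn=\tau^a\partial_aH+|\mathrm{II}|^2n.\tag{2.2}$$

In Sections 2 and 3, constants depend on a bound, valid at each time,
$$\|\bar\rho\|_{C^1}+\|\eta\|_{C^2}+\|\eta_t\|_{C^1}+\|\pi\|_{C^{1/4}}+\|1/\bar\rho\|_\infty+\|1/J\|_\infty\le L.\tag{L}$$
The tensor $V$ is symmetric, and $VX:X\ge c|\operatorname{sym}(F^TX)|^2$. Korn's inequality for $F^Tu$ therefore gives
$$(V\nabla u,\nabla u)\ge c\|u\|_1^2-C\|u\|^2.\tag{2.3}$$

**Lemma 2.1.** Let $\bar\rho,F,N$ be constant, with $P^eN=0$. Consider $\int_{x\cdot N<0}\mathbb A\nabla u:\nabla u$ for $u\in C_c^\infty(\mathbb R^d)$. If $\beta>0$, it is at least $c\int_{x\cdot N<0}|\nabla u|^2$. If $\beta<0$, it takes negative values.

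*Proof.* The condition $P^eN=0$ says that $Bn=b_nn$ and $q=\rho b_n$. With $U=\nabla u\,F^{-1}$, we have $\mathbb D\nabla u:\nabla u=J((\operatorname{tr}U)^2-\operatorname{tr}U^2)$. Hence
$$\bar\rho^{-1}\mathbb A\nabla u:\nabla u=2b_n|\operatorname{sym}U|^2+(p'-b_n)(\operatorname{tr}U)^2+\operatorname{tr}\big(U(B-b_nI)U^T\big).$$
Pass to $y=Fx$ and take the tangential Fourier transform. By scaling, consider a frequency $\xi\perp n$ with $|\xi|=1$. The last term contributes $(\xi\cdot B\xi-b_n)|\hat u|^2$.

The first two terms give the Lamé form on the half-line, with squared wave speeds $b_n$ and $b_n+p'$. It is positive, since $p'>0$ and $|\operatorname{tr}\hat U|^2\le2|\operatorname{sym}\hat U|^2$. Its essential spectrum is $[b_n,\infty)$. By Rayleigh's classical computation, its eigenvalues $sb_n$ with $0<s<1$ are given by
$$(2-s)^2=4\sqrt{(1-s)(1-\theta s)},$$
which is equivalent to (1.2).

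Thus the infimum of the full form over $\|\hat u\|_{L^2}=1$ is $\xi\cdot B\xi-(1-s_R)b_n$. The minimum of this expression over $\xi$ is $\beta$. The full form is also at least $c\|\hat u'\|^2-C\|\hat u\|^2$. A convex combination of these two lower bounds proves the first assertion. Frequency localization and density prove the second. ∎

We need the following inequality for all $u,e$, where $\psi=n\cdot u+e$ on $\Gamma$:
$$(A\nabla u,\nabla u)+\sigma\ell(\psi)+C\big(\|u\|^2+\varepsilon\|\nabla u\|^2+\|e\|_1^2\big)\ge c\big(\|u\|_1^2+\sigma|\psi|_1^2\big).\tag{G}$$

**Lemma 2.2.** Assume (L).

(a) We have $(A\nabla u,\nabla u)\ge c\|u\|_1^2-C\|u\|^2-C|n\cdot u|_{1/2}^2$.

(b) If $\max(\varepsilon,\sigma)\ge\delta$, then (G) holds with constants depending on $L,\delta$.

(c) Suppose that $PN=\sigma H\nu$, $\pi=\sigma H$ and $\beta\ge\delta$ on $\Gamma$. Then (G) holds with constants depending on $L,\delta$. If also $\varepsilon+\sigma\le\delta_0(L,\delta)$, then
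$$(A\nabla u,\nabla u)\ge c\|u\|_1^2-C\|u\|^2.\tag{2.4}$$

*Proof.* (a) Approximate $q+\pi$ uniformly by a Lipschitz function $\kappa$, and absorb the error in $\frac12\bar\rho|\nabla u|^2$. Then
$$(\kappa\mathbb D\nabla u,\nabla u)=\langle\kappa(\mathbb D\nabla u)N,u\rangle-((\mathbb D\nabla u)\nabla\kappa,u).$$
By (2.1) and $n\cdot\partial_au=\partial_a(n\cdot u)-\partial_an\cdot u$, the boundary term is $O(|u|_{1/2}|n\cdot u|_{1/2}+|u|_0^2)$. Now use $|u|_{1/2}\le C\|u\|_1$ and $|u|_0^2\le C\|u\|\|u\|_1$.

(b) This is immediate if $\varepsilon\ge\delta$. If $\sigma\ge\delta$, combine (a) with
$$|n\cdot u|_{1/2}^2\le C|\psi|_0|\psi|_1+C\|e\|_1^2,\qquad|\psi|_0^2\le C\|u\|\|u\|_1+C\|e\|_1^2.\tag{2.5}$$

(c) On $\Gamma$ we have $|P^eN|+|\pi|\le C(\varepsilon+\sigma)$. The triples $(\bar\rho,F,N)$ allowed by (L), with $P^eN=0$ and $\beta\ge\delta$, form a compact set. Half-space coercivity is an open condition. By Lemma 2.1, for small $\varepsilon+\sigma$, the tensor $A$ frozen at any boundary point is therefore uniformly coercive on the tangent half-space.

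Frozen at an interior point, $A$ is coercive on $C_c^\infty(\mathbb R^d)$, because the $\mathbb D$ term integrates to zero. A partition of unity and flattening of $\Gamma$ give (2.4), and hence (G). If $\varepsilon+\sigma>\delta_0$, use (b). ∎

## 3. Two linear estimates

Consider smooth functions satisfying
$$\begin{aligned}&\bar\rho u_{tt}-\operatorname{div}S=f,\qquad S=A\nabla u+\varepsilon V\nabla u_t+G+\varepsilon G'&&\text{in }\Omega,\\&SN=\sigma(\mathcal L\psi+r)n+b,\qquad\psi=n\cdot u+e&&\text{on }\Gamma.\end{aligned}\tag{3.1}$$
Here $b$ and $e$ are defined on $\overline\Omega$. Put $z=(n_t\cdot u+e_t)n$, so that $\psi_t=n\cdot(u_t+z)$ on $\Gamma$. Define
$$\begin{aligned}E&=[\![u]\!]_1^2+\sigma|\psi|_1^2+\|e\|_1^2+\|z\|^2+\|G\|^2+\|b\|^2+\sigma|r|_{-1}^2,\\
E^0&=\tfrac12\big(\|u_t\|_*^2+(A\nabla u,\nabla u)+\sigma\ell(\psi)\big)+(\bar\rho u_t,z)+(G,\nabla u)-\sigma\langle r,\psi\rangle-(b,\partial_Nu),\\
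\mathcal R&=\|f\|+\|G_t\|+\|e_t\|_1+[\![z]\!]_1+[\![b]\!]_1+\sqrt\sigma|r_t|_{-1},\qquad\mathcal R'=\|G'\|+\|z\|_1.\end{aligned}$$

**Lemma 3.1.** Under (L),
$$\frac{dE^0}{dt}+\varepsilon(V\nabla u_t,\nabla u_t)\le C\Big((1+\|\pi_t\|_\infty)E+\mathcal R\sqrt E+\varepsilon\mathcal R'(\|\nabla u_t\|+\mathcal R')\Big).\tag{3.2}$$
If (G) also holds, then
$$E(t)+\varepsilon\int_0^t\|\nabla u_t\|^2\le CE(0)+C\int_0^t\Big((1+\|\pi_t\|_\infty)E+\mathcal R\sqrt E+\varepsilon\mathcal R'^2\Big).\tag{3.3}$$

*Proof.* Test (3.1) with $u_t+z$. The boundary term is $\sigma\langle\mathcal L\psi+r,\psi_t\rangle+\langle b,u_t+z\rangle$. The divergence theorem gives
$$\langle b,w\rangle=(\partial_Nb+b\operatorname{div}N,w)+(b,\partial_Nw).\tag{3.4}$$
Use this with $w=u_t$. The left side of (3.2) then equals
$$\begin{aligned}&\tfrac12(A_t\nabla u,\nabla u)+\tfrac\sigma2\ell_t(\psi)+(\bar\rho u_t,z_t)+(G_t,\nabla u)-\sigma\langle r_t,\psi\rangle-\varepsilon(G',\nabla u_t)\\&\quad-(S,\nabla z)+(f,u_t+z)+\langle b,z\rangle+(\partial_Nb+b\operatorname{div}N,u_t)-(b_t,\partial_Nu).\end{aligned}$$
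Cauchy–Schwarz, together with (3.4) for $\langle b,z\rangle$, proves (3.2).

For (3.3), add to $E^0$ a large multiple of
$$\|u\|^2+\varepsilon\|\nabla u\|^2+\|e\|_1^2+\|z\|^2+\|G\|^2+\|b\|^2+\sigma|r|_{-1}^2 .$$
By (G), the sum is equivalent to $E$. The derivative of the added terms is at most $C(E+\mathcal R\sqrt E+\varepsilon\sqrt E\|\nabla u_t\|)$. Conclude by (2.3) and Young's inequality. ∎

Next, put
$$\mathcal T_k=\sum_{|\alpha|\le k}[\![Z^\alpha u]\!]_1^2,\qquad D_k=\varepsilon\sum_{|\alpha|\le k}\|\nabla Z^\alpha u_t\|^2,\qquad Y_k=\varepsilon^2[\![\nabla u_t]\!]_k^2 .$$

**Lemma 3.2.** Assume (L) and $k\ge1$. Suppose that for every space-time multi-index with $|\gamma|=k-1$,
$$\bar\rho\,\partial^\gamma u_{tt}-\mathbb A^{ij}\partial_i\partial_j\partial^\gamma u-\varepsilon V^{ij}\partial_i\partial_j\partial^\gamma u_t=f_\gamma+\varepsilon f'_\gamma .$$
Then, with sums over $\gamma$ understood,
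$$Y_k\le C\big([\![u]\!]_{k+1}^2+\varepsilon D_k+\|f_\gamma\|^2+\varepsilon^2\|f_\gamma'\|^2\big),\tag{3.5}$$
$$[\![u(t)]\!]_{k+1}^2\le C\Big([\![u(0)]\!]_{k+1}^2+\sup_{[0,t]}(\mathcal T_k+\|f_\gamma\|^2)+\int_0^t\big(D_k+\|f_\gamma'\|^2+[\![u]\!]_{k+1}^2\big)\Big).\tag{3.6}$$

*Proof.* Let $K(t)$ be the large bracket in (3.6), and $\varphi$ its integrand. Time integration gives $[\![u]\!]_k^2\le CK$. Let $U_j$ list the principal parts of the expressions $\partial_N^jZ^{k+1-j}u$, omitting $\partial_t^{k+1}u$, which is controlled by $\mathcal T_k$. We claim that
$$\|U_j\|^2\le CK,\qquad\varepsilon^2\|\partial_tU_j\|^2\le CK+C\varepsilon\varphi.\tag{3.7}$$
This follows from the definitions for $j\le1$, and for all $j$ on the set $\{|N|\le1/2\}$.

On $\{|N|>1/2\}$, set $\xi=F^{-T}N$. The matrices
$$\mathfrak a=\mathbb A^{ij}N_iN_j=\bar\rho|N|^2I+\frac{\rho p'}J\nu\otimes\nu,\qquad\mathfrak b=V^{ij}N_iN_j=J\big(\mu|\xi|^2I+(\mu+\lambda)\xi\otimes\xi\big)$$
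are symmetric and uniformly positive there. Substituting $\partial_i=Z_i+N_i\partial_N$ in the principal parts gives, for $j\ge2$,
$$|\mathfrak aU_j+\varepsilon\mathfrak b\,\partial_tU_j|\le C\Big(|\partial_t^{k+1}u|+\sum_{i<j}(|U_i|+\varepsilon|\partial_tU_i|)+|f_\gamma|+\varepsilon|f'_\gamma|\Big).\tag{3.8}$$
Induction on $j$ yields (3.5). If $\varepsilon=0$, it also yields (3.7).

Let $\varepsilon>0$, and assume (3.7) for indices below $j$. Then $y=\int_{|N|>1/2}\mathfrak bU_j\cdot U_j$ satisfies $\varepsilon y'+cy\le CK+C\varepsilon\varphi$. Since $K$ is nondecreasing,
$$y(t)\le y(0)+CK(t)+C\int_0^t\varphi\le CK(t).$$
Together with (3.8), this proves (3.7), and hence (3.6). ∎

## 4. Existence and smooth dependence

Let $\mathfrak X$ be the space of smooth maps $[0,T]\times\overline\Omega\to\mathbb R^d$ that are *flat* at $t=0$, meaning that they vanish there to infinite order. Let $\mathfrak Y$ be the product of $\mathfrak X$ with the analogous space on $[0,T]\times\Gamma$. These are tame Fréchet spaces. Indeed, by Seeley extension, each is a tame direct summand of a space of functions flat on the boundary of a compact manifold [H, §II.1.3]. Put
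$$\Phi_{\varepsilon,\sigma}(\eta)=\big(\bar\rho\eta_{tt}-\operatorname{div}P,\ (PN-\sigma H\nu)|_\Gamma\big).$$

In this section $\pi=\sigma H$ in $\Omega$. Call a smooth triple $(\eta,\varepsilon,\sigma)$ with $J>0$ *stable* if either $\varepsilon+\sigma>0$, or $\varepsilon=\sigma=0$ and (2.4) holds on $[0,T]$. Here $\eta$ need not be a solution. By Lemma 2.2(b) and the openness of (2.4), inequality (G) holds uniformly near a stable triple.

**Proposition 4.1.** Near a stable triple, $D\Phi_{\varepsilon,\sigma}(\eta):\mathfrak X\to\mathfrak Y$ is bijective. The family of inverses is continuous and tame, uniformly in $\varepsilon,\sigma\ge0$.

*Proof.* By (2.1), the equation $D\Phi(\eta)u=(f_0,b_0)$ is (3.1) with $e=r=G=0$ and
$$G'=DV[\nabla u]\nabla\eta_t,\qquad f=f_0+(\mathbb D\nabla u)\nabla\pi,\qquad b=b_0-\sigma(\Delta_gn\cdot u)\nu .$$

*Solvability.* Write $u=F\xi$. Then $n\cdot u=J|\nu|^{-1}N\cdot\xi$ on $\Gamma$, so the energy space
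$$\mathcal V=\{\xi\in H^1(\Omega):\sqrt\sigma\,N\cdot\xi\in H^1(\Gamma)\}$$
does not depend on time. Testing with $F\phi$ gives
$$(\bar\rho F^TF\xi_{tt},\phi)+\mathsf a(\xi,\phi)+\varepsilon\mathsf b(\xi_t,\phi)+\mathsf c(\xi,\xi_t;\phi)=\mathsf f(\phi).$$
All forms are smooth in $t$, and $\mathsf f\in C^\infty([0,T];\mathcal V^*)$ is flat at $t=0$. The forms $\mathsf a,\mathsf b$ are symmetric. Modulo $L^2$, the form $\mathsf b$ is coercive on $H^1$ and $\mathsf a+C\varepsilon\mathsf b$ is coercive on $\mathcal V$. Moreover,
$$|\mathsf c|\le C(\|\xi\|_1+\|\xi_t\|)\|\phi\|+C\varepsilon\|\xi\|_1\|\phi\|_1 .$$
Here we used (3.4) to split the zero-order boundary term $\langle\mathsf M\xi,\phi\rangle$ into the symmetric part $(\mathsf M\xi,\partial_N\phi)+(\partial_N\xi,\mathsf M\phi)$ and a contribution to $\mathsf c$.

Use Galerkin approximations with zero data. Differentiate $j$ times in $t$ and test with $\partial_t^{j+1}\xi$. Integrate by parts in time in the terms containing $\mathsf f$ or derivatives of $\mathsf a$. Gronwall's inequality gives a unique flat solution in $C^\infty([0,T];\mathcal V)$, depending continuously on $\mathsf f$.

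*Regularity.* Pull back $\xi$ and $\phi$, as vector fields, by compositions of flows of $Z_1,\dots,Z_d$. This preserves $\mathcal V$ and the structure above. The transformed forms and sources depend smoothly on the flow parameters. By difference quotients, so does the transformed solution. Hence $Z^\alpha u\in C^\infty([0,T];H^1)$ for every $\alpha$.

Near $\Gamma$, the equation expresses $\varepsilon\mathfrak b\,\partial_t\partial_N^2u+(\mathfrak a+O(\varepsilon))\partial_N^2u$ through terms with at most one normal derivative. Solve this ordinary differential equation, which is algebraic if $\varepsilon=0$. Induction on the number of normal derivatives gives $u\in\mathfrak X$.

*Tame estimate.* Let $\psi=n\cdot u$ and $\varpi=n\cdot(SN-b)$, so that $\varpi=\sigma\mathcal L\psi$ on $\Gamma$. For $|\alpha|\le k$, the pair $(Z^\alpha u,Z^\alpha\psi)$ solves (3.1) with
$$\begin{aligned}
&e_\alpha=[Z^\alpha,n]\cdot u,\qquad r_\alpha=[Z^\alpha,\mathcal L]\psi,\\
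&G_\alpha=[Z^\alpha,A\nabla]u,\qquad G'_\alpha=[Z^\alpha,V\nabla]u_t+Z^\alpha G',\\
&f_\alpha=Z^\alpha f-[Z^\alpha,\bar\rho]u_{tt}+[Z^\alpha,\operatorname{div}]S,\\
&b_\alpha=Z^\alpha b+[Z^\alpha,n]\varpi-\big(Z^\alpha(SN)-(Z^\alpha S)N\big).\end{aligned}$$
Let $W_k(t)=\sup_{[0,t]}\big([\![u]\!]_{k+1}^2+\sum_{|\alpha|\le k}E_\alpha\big)$. For a sufficiently large fixed $l$, put
$$\Theta_k=\|(f_0,b_0)\|_{C^{k+1}}+\sum_{j<k}(1+\|\eta\|_{C^{k-j+l}})W_j(T)^{1/2}.$$
Each commutator removes at least one derivative from the unknown. In particular, $\partial_tr_\alpha$ consists of at most two surface derivatives of terms $Z^j\psi$ with $j\le k$. Leibniz' rule gives
$$\mathcal R_\alpha\le C_k(W_k^{1/2}+Y_k^{1/2}+\Theta_k),\qquad\mathcal R'_\alpha\le C_k(W_k^{1/2}+\Theta_k).$$
For $k\ge1$, Lemma 3.2 applies with $\|f_\gamma\|\le C_k\Theta_k$ and $\|f'_\gamma\|\le C_k(W_k^{1/2}+\Theta_k)$.

Combine (3.3), (3.5) and (3.6), and absorb $D_k^{1/2}$ by Young's inequality. Gronwall's inequality yields $W_k(T)\le C_k\Theta_k^2$. By induction and interpolation, for $\|\eta\|_{C^l}$ bounded,
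$$W_k(T)^{1/2}\le C_k\big(\|(f_0,b_0)\|_{C^{k+1}}+\|\eta\|_{C^{k+l}}\|(f_0,b_0)\|_{C^1}\big).$$
This is a tame estimate. Continuity of the inverses follows from the resolvent identity. ∎

We use the Nash–Moser theorem in the following form [H, II.3.1.1 and III.1.1.1]. *A smooth tame map between tame spaces, whose derivative is invertible on an open set with a continuous tame family of inverses, is locally invertible there, with smooth local inverses.*

**Corollary 4.2.** Compatible data with $\varepsilon+\sigma>0$ or $\min_\Gamma\beta(0)>0$ generate a unique smooth local solution.

*Proof.* By Borel's lemma, choose a smooth $\eta^{\rm app}$ with the prescribed Taylor series at $t=0$. By Lemma 2.2 it is stable on a short interval. Compatibility says that $y=\Phi(\eta^{\rm app})$ lies in $\mathfrak Y$. The map $w\mapsto\Phi(\eta^{\rm app}+w)$ therefore covers a neighbourhood of $y$. Since $y$ is flat, this neighbourhood contains a function that vanishes for small $t$. This proves existence.

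The difference $w$ of two solutions is flat, and $D\Phi(\eta)w$ is quadratic in $w$. On $[0,t]$, the estimate above and interpolation give, for some $l'$,
$$\|w\|_{C^0}\le C\|w\|_{C^{l'}}^2\le C\|w\|_{C^0}\|w\|_{C^{2l'}}.$$
The constants are uniform in small $t$, since $w$ extends by zero to negative times. The last factor tends to $0$ with $t$, so $w=0$ for small $t$. The same argument applies at any later time at which the solution is stable. ∎

**Lemma 4.3.** Let $U=(\eta_0,v_0)$ be compatible for $(0,\sigma_0)$. Prescribe traces on $\Gamma$ that depend smoothly on $(\varepsilon,\sigma)$ and an auxiliary parameter $s$, and equal $U|_\Gamma$ at $(0,\sigma_0,0)$. Near that point there is a smooth family of compatible data with these traces, equal to $U$ at that point.

*Proof.* Let $a_i,b_i$ be the $i$-th normal derivatives on $\Gamma$ of the position and velocity to be constructed. Let $\mathcal C_j=\partial_t^j(PN-\sigma H\nu)|_{t=0}$. It depends smoothly on the parameters and on finitely many tangential derivatives of finitely many $a_i,b_i$.

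The traces $a_0,b_0$ are prescribed. Keep the other even jets equal to those of $U$. Order the odd jets as $(y_0,y_1,y_2,\dots)=(a_1,b_1,a_3,b_3,\dots)$.

For $\varepsilon=0$, the equation trades two time derivatives for at most two space derivatives. Thus $\mathcal C_j$ involves only $y_0,\dots,y_j$ among the odd jets, and no tangential derivative of $y_j$. Moreover,
$$\partial\mathcal C_j/\partial y_j=\mathfrak a(\mathfrak a/\bar\rho)^{\lfloor j/2\rfloor},$$
and $\mathcal C_j$ is affine in $y_j$ when $j\ge1$. Solve $\mathcal C_0=0$ by the implicit function theorem, and solve the remaining equations successively.

Next seek formal series $y_j=\sum_k\varepsilon^ky_j^{(k)}$. At order $\varepsilon^k$, $k\ge1$, we get a triangular linear system for $(y_j^{(k)})_j$ with the same invertible diagonal. Solve it by induction on $k$, and sum by Borel's lemma. Every $\mathcal C_j$ is now flat at $\varepsilon=0$.

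For $\varepsilon>0$, the highest velocity jet in $\mathcal C_j$ is $b_{2j+1}$. It occurs only in the term
$$\varepsilon^{j+1}\mathfrak b(\mathfrak b/\bar\rho)^jb_{2j+1}.$$
Correct $b_1,b_3,\dots$ successively so that $\mathcal C_0,\mathcal C_1,\dots$ vanish. Each correction is a flat function divided by a power of $\varepsilon$, hence smooth and flat. It leaves the earlier conditions unchanged and the later residuals flat.

Finally, realize the jets by Borel's lemma in the normal variable. Add a fixed function that is flat on $\Gamma$ to recover $U$ at the base point. ∎

**Proof of Theorem 3.** Part 1 follows from Lemma 4.3.

For part 2, Borel's lemma gives a smooth family $\eta^{\rm app}_{\varepsilon,\sigma}$ on $[0,T]$ with the prescribed Taylor series at $t=0$. Adding a flat function, we arrange that $\eta^{\rm app}_{0,\sigma_0}=\eta^0$. The base triple is stable by Lemma 2.2. Apply the Nash–Moser theorem at $(0,\sqrt{\sigma_0},0)$ to
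$$(a,b,w)\longmapsto\big(a,\,b,\,\Phi_{a^2,b^2}(\eta^{\rm app}_{a^2,b^2}+w)\big),\qquad\mathbb R^2\times\mathfrak X\to\mathbb R^2\times\mathfrak Y .$$
Its derivative is triangular, so Proposition 4.1 supplies the inverses.

The preimage of $(a,b,0)$ gives a solution on $[0,T]$ that is smooth in $(a,b,t,x)$. By local injectivity it is even in $a$, and also in $b$ if $\sigma_0=0$. The operator $(2a)^{-1}\partial_a$ preserves smooth even functions. Hence the solution is smooth in $(\varepsilon,\sigma)=(a^2,b^2)$.

For part 3, differentiate (1.1) in the parameters at $(0,\sigma_0)$. If $\partial_\varepsilon\eta\equiv0$ there, then $V\nabla\eta^0_t$ is divergence-free with zero traction. Testing with $\eta_t^0$ gives $\operatorname{sym}(\nabla\eta^0_tF^{-1})=0$, so the motion is rigid. If $\partial_\sigma\eta\equiv0$ there, then $H\equiv0$. ∎

## 5. Proof of Theorem 1

From now on, for a solution $\eta$, we take
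$$\pi=n\cdot PN/|\nu|\quad\text{near }\Gamma,$$
cut off in the interior. Then $\pi=\sigma H$ on $\Gamma$, but $\pi$ contains only $\bar\rho$, $F$ and $\varepsilon\nabla\eta_t$. We work on a time interval of length at most $1$ on which (L) and (G) hold. The quantities $D_m,Y_m$ refer to $\eta$.

Fix $m\ge m_0$ and put $m_*=\max(m_0,m-1)$. We write $C_*$ for a nondecreasing function of $X_{m_*}(t)$, which may change from line to line. Set
$$R=C_*(1+X_m)^{1/2},\qquad\omega=C_*(1+Y_{m_*}^{1/2}),\qquad\widetilde R=\omega R+C_*Y_m^{1/2}.$$

### 5.1. Products

In dimension $k$, we use the Sobolev product rule
$$H^a\cdot H^b\subset H^c\quad\text{if }c\le\min(a,b),\quad a+b>0,\quad a+b-c>k/2.\tag{5.1}$$
The products below satisfy (5.1) because $m>d/2+1$. If $m>m_0$, they still do after the larger of $a,b$ is lowered by one. One factor is then controlled at level $m-1$. This is why the bounds are linear in the top norm.

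Fix $Z^\alpha=Z_{i_1}\cdots Z_{i_m}$ and put $u=Z^\alpha\eta$. For smooth functions $\phi,\phi'$ of $(x,\bar\rho,F)$, the chain rule and (5.1) give $[\![\phi]\!]_m\le R$ and
$$\begin{aligned}&[\![Z^i\phi\,Z^j\phi']\!]_1\le R\qquad(i,j\ge1,\ i+j\le m),\\&[\![Z^\alpha\phi-D_F\phi\,\nabla u-\partial_{\bar\rho}\phi\,Z^\alpha\bar\rho]\!]_1\le R.\end{aligned}\tag{5.2}$$
In these products $a+b-c\ge m-1$. In the same way,
$$[\![P]\!]_m+[\![\pi]\!]_m\le\widetilde R,\qquad[\![\pi]\!]_{m_*}+\|\nabla_{t,x}\pi\|_\infty\le\omega.\tag{5.3}$$

For functions on $\Gamma$ and $c\in\{0,-1\}$, write $f\equiv_c0$ if
$$\sqrt\sigma\,(|f|_c+|f_t|_c)\le R.$$
Multiplication by smooth functions of $(x,F)$ preserves both relations. Also, $f\equiv_00$ implies $\partial_af\equiv_{-1}0$.

We have $\sqrt\sigma|Z^jn|_{m-j}\le R$ for $j\le m$. Let $\phi$ be a smooth function of $x$ and first derivatives of $\eta$. The trace theorem gives $|Z^i\phi|_{m-i-1/2}\le R$ for $i\le m-1$. For $\phi=\tau^a$ this also holds for $i=m$, by (5.2), because $\tau^a$ contains only tangential derivatives. Consequently, for $i+j\le m$,
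$$Z^jn\;Z^i\phi\equiv_00\qquad(i\le m-2,\ j\le m-1),\tag{5.4}$$
$$Z^i\tau^a\;\partial_bZ^jn\equiv_{-1}0\qquad(i,j\le m-1).\tag{5.5}$$
Indeed, after one time derivative, the two Sobolev exponents in (5.4) are nonnegative and have sum at least $m-3/2$. Those in (5.5) are at least $-1$ and have sum at least $m-5/2>0$. Both cases satisfy (5.1) with $k=d-1$.

### 5.2. The curvature

Let $Z^{\alpha\setminus l}$ denote $Z^\alpha$ with its $l$-th letter removed. Define the good unknown
$$\psi=n\cdot u+e,\qquad e=\sum_{l=1}^mZ_{i_l}n\cdot Z^{\alpha\setminus l}\eta .$$
By (5.1), $[\![e]\!]_2\le R$. Hence $[\![z]\!]_1\le R$.

**Lemma 5.1.** On $\Gamma$,
$$Z^\alpha n\cdot\partial_a\eta\equiv_0-\partial_a\psi+\partial_an\cdot u,\qquad Z^\alpha n\cdot n\equiv_00.\tag{5.6}$$
Moreover,
$$Z^\alpha H=\Delta_g\psi-\Delta_gn\cdot u+r_1+b_1,\qquad r_1\equiv_{-1}0,\quad[\![b_1]\!]_1\le R.\tag{5.7}$$

*Proof.* We compute locally and patch with a partition of unity.

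Apply $Z^\alpha$ to $n\cdot\partial_a\eta=0$. The terms with between $2$ and $m-1$ derivatives on $n$ are covered by (5.4). Hence
$$Z^\alpha n\cdot\partial_a\eta\equiv_0-n\cdot Z^\alpha\partial_a\eta-\sum_lZ_{i_l}n\cdot Z^{\alpha\setminus l}\partial_a\eta .$$
Now commute $\partial_a$ to the left. In the sum, the commutators are covered by (5.4). In the first term they are smooth multiples of $n\cdot Z^k\partial_b\eta$ with $k\le m-1$. Since $Z^k(n\cdot\partial_b\eta)=0$, these too are sums of terms (5.4). Finally, $\partial_aZ_{i_l}n\cdot Z^{\alpha\setminus l}\eta\equiv_00$ by (5.4). This proves the first relation in (5.6).

Since $|n|=1$, the quantity $n\cdot Z^\alpha n$ is a combination of products $Z^jn\cdot Z^{m-j}n$ with $1\le j\le m-1$. These satisfy both (5.4) and (5.2). This proves the second relation.

Next, differentiate $H=-\tau^a\cdot\partial_an$. By (5.5),
$$Z^\alpha H\equiv_{-1}-\tau^a\cdot\partial_aZ^\alpha n-Z^\alpha\tau^a\cdot\partial_an.$$
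By (5.6), the first term is
$$\begin{aligned}-\tau^a\cdot\partial_aZ^\alpha n&=-\frac1{\sqrt g}\partial_a\big(\sqrt g\,g^{ab}\partial_b\eta\cdot Z^\alpha n\big)+Hn\cdot Z^\alpha n\\&\equiv_{-1}\Delta_g\psi-\Delta_gn\cdot u-g^{ab}\partial_bn\cdot\partial_au+Hn\cdot Z^\alpha n.\end{aligned}$$
We put the last term into $b_1$, using (5.2) and $[\![H]\!]_{m_0-1}\le C_*$.

Again by (5.2), up to a term whose $[\![\cdot]\!]_1$ norm is at most $R$,
$$Z^\alpha\tau^a=-(\tau^a\cdot\partial_bu)\tau^b+g^{ab}(n\cdot\partial_bu)n .$$
Since the second fundamental form is symmetric, $-Z^\alpha\tau^a\cdot\partial_an$ equals $g^{ab}\partial_bn\cdot\partial_au$ plus a contribution to $b_1$. The two first-order terms in $u$ cancel, which proves (5.7). ∎

### 5.3. Closing the estimate

Set $S=Z^\alpha P-\pi\mathbb D\nabla u$. Then $u$ satisfies the interior equation in (3.1), with
$$\begin{aligned}G&=Z^\alpha P^e-\mathbb A\nabla u,\qquad G'=Z^\alpha(V\nabla\eta_t)-V\nabla u_t,\\f&=-[Z^\alpha,\bar\rho]\eta_{tt}+[Z^\alpha,\operatorname{div}]P+(\mathbb D\nabla u)\nabla\pi .\end{aligned}$$
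Since $\bar\rho$ is independent of time, (5.1)–(5.3) give $\|G_t\|+\|G'\|\le R$ and $\|f\|\le\widetilde R$.

Differentiating $PN=\pi\nu$ along $\Gamma$ gives $SN=\sigma(Z^\alpha H)\nu+b_2$, where
$$b_2=\sum_{1\le j\le m-1}Z^j\pi\,Z^{m-j}\nu+\pi\big(Z^\alpha\nu-(\mathbb D\nabla u)N\big)-\big(Z^\alpha(PN)-(Z^\alpha P)N\big).$$
The sum runs over complementary subwords of $Z^\alpha$. By (5.1)–(5.3), $[\![b_2]\!]_1\le\widetilde R$.

By (5.7) and (2.2), the boundary condition in (3.1) holds with
$$r=|\nu|r_1,\qquad b=\big((\tau^a\partial_a\pi+\sigma|\mathrm{II}|^2n)\cdot u+\sigma b_1\big)\nu+b_2 .$$
The coefficient of $u$ has $[\![\cdot]\!]_{m_0-1}$ norm at most $\omega$, so $[\![b]\!]_1\le\widetilde R$. Thus Lemma 3.1 applies with
$$\mathcal R\le\widetilde R,\qquad\mathcal R'\le R.\tag{5.8}$$
Write $E_\alpha$ for its energy. The same product estimates, with $[\![P]\!]_{m-1}+[\![\pi]\!]_{m-1}\le C(X_m)$, show that $E_\alpha(0)\le C(X_m(0))$.

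We now recover $X_m$. Integrating the remainders in (5.6) in time gives
$$\sigma|Z^\alpha n(t)|_0^2\le CE_\alpha(t)+C(X_m(0))+\int_0^tR^2 ,$$
where the first constant depends only on $L$. Words of length less than $m$ are controlled directly by time integration.

For the normal derivatives, apply $\partial^\gamma$, $|\gamma|=m-1$, to (1.1). Lemma 3.2 applies to $\eta$, with
$$\begin{aligned}f_\gamma&=\partial^\gamma\operatorname{div}P^e-\mathbb A^{ij}\partial_i\partial_j\partial^\gamma\eta-[\partial^\gamma,\bar\rho]\eta_{tt},\\ f'_\gamma&=\partial^\gamma\operatorname{div}(V\nabla\eta_t)-V^{ij}\partial_i\partial_j\partial^\gamma\eta_t.\end{aligned}$$
By (5.1), $\|f_\gamma\|+\|\partial_tf_\gamma\|+\|f'_\gamma\|\le R$. In particular,
$$\|f_\gamma(t)\|^2\le C(X_m(0))+\int_0^tR^2,\qquad Y_m\le R^2+CD_m.\tag{5.9}$$

Let $W(t)=1+\sup_{[0,t]}\big(X_m+\sum_{|\alpha|=m}E_\alpha\big)$. Combine (3.3), (3.6), (5.8) and (5.9). The term $C_*\sqrt{WY_m}$ is absorbed by Young's inequality, and we obtain
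$$W(t)+\int_0^tD_m\le C(X_m(0))+\int_0^tC_*\big(1+Y_{m_*}^{1/2}\big)W.\tag{5.10}$$

For $m=m_0$, one more use of (5.9) and Young's inequality gives
$$W(t)+\frac12\int_0^tD_{m_0}\le C+\int_0^t\Psi(W).$$
Here $C$ and the increasing function $\Psi$ depend only on $M$, $L$ and the constants in (G). Thus $W\le2C$ on a time interval independent of $\varepsilon$ and $\sigma$.

On this interval, time integration and interpolation give
$$\|\eta(t)-\eta_0\|_{m_0+3/4}+\|\eta_t(t)-v_0\|_{m_0-1/4}\le C't^{1/4}.$$
Note that $m_0\ge d/2+3/2$. Choose $L=L(M)$ large, and then $T=T(M,\delta)$ small. Sobolev embedding strictly improves both (L) and the condition $\max\{\varepsilon,\sigma,\min_\Gamma\beta\}\ge\delta/2$ for $t\le T$. These two conditions imply (G) by Lemma 2.2, so the continuity argument closes.

For $m>m_0$, inequality (5.10) is linear in $W$, and its coefficient is integrable by the estimate at level $m-1$. Gronwall's inequality and (5.9) give all higher bounds on the same interval.

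If the local solution of Corollary 4.2 had maximal time $T^*\le T$, these bounds would extend it smoothly to $T^*$. Corollary 4.2 would then continue it, a contradiction. ∎

## 6. Proof of Theorem 2

Let $\eta,\eta'$ be solutions with $[\![\eta]\!]_{m_0+2}$ and $[\![\eta']\!]_{m_0+2}$ bounded. Assume that their reference densities are bounded in $H^{m_0+1}$, and that the densities and Jacobians are bounded below. Then all space-time derivatives of $\eta,\eta'$ of order at most three are bounded, and so is $\nabla_{t,x}\pi$. Put
$$u=\eta'-\eta,\qquad\Delta=|\varepsilon'-\varepsilon|+|\sigma'-\sigma|+\|\bar\rho'-\bar\rho\|.$$
By (2.1), $u$ solves (3.1) with the coefficients of $\eta$, with $e=r=0$, and with
$$\begin{aligned}G&=P^e(\bar\rho',F')-P^e(\bar\rho,F)-\mathbb A\nabla u+(\varepsilon'-\varepsilon)V(F')\nabla\eta'_t,\\G'&=(V(F')-V(F))\nabla\eta_t',\\f&=(\mathbb D\nabla u)\nabla\pi-(\bar\rho'-\bar\rho)\eta'_{tt},\\b&=-\sigma(\Delta_gn\cdot u)\nu+\sigma Q+(\sigma'-\sigma)H'\nu'.\end{aligned}$$
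Here $Q$ is the quadratic Taylor remainder of $H\nu$.

Since $H\nu$ is affine in $\nabla^2\eta$, the remainder $Q$ is a sum of products $\nabla u\,\nabla^2u$ and $\nabla u\,\nabla u$, with coefficients bounded in $C^1_{t,x}$. Apply the Gagliardo–Nirenberg inequality $\|\nabla w\|_{L^4}^2\le C\|w\|\|w\|_{W^{2,\infty}}$ to $w=\nabla u$ and $w=u_t$. It gives $[\![Q]\!]_1\le C[\![u]\!]_1$. Also, $[\![\Delta_gn]\!]_{m_0-1}$ is bounded. Therefore
$$\mathcal R+\mathcal R'+\|G\|\le C([\![u]\!]_1+\Delta).\tag{6.1}$$
Theorem 2 follows from (3.3), Gronwall's inequality and $|n\cdot u(0)|_1\le C\|u(0)\|_{3/2}$. ∎

Estimate (6.1) does not use (G). If $\Delta=0$, the same formulas also give
$$\|z\|\le C\|u\|,\qquad\|b\|\le C\sigma[\![u]\!]_1,\qquad\|G\|\le C\|\nabla u\|_\infty\|\nabla u\|.\tag{6.2}$$

## 7. Proof of Theorem 4

We construct two nearby compatible data and show that their solutions cannot both stay bounded. The argument uses logarithmic convexity, as in [KP, Lv]. Let $t_h=h|\log h|^4$, and write
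$$\mathcal A_t(u)=(A\nabla u,\nabla u)+\sigma\ell(n\cdot u),\qquad\mathcal B_t(u,w)=\varepsilon(V\nabla u,\nabla w),\qquad\mathcal B_t(u)=\mathcal B_t(u,u).$$

**Step 1: the data.** Let $\beta(0,x_0)<0$. Lemma 2.1 gives $\phi\in C_c^\infty(\mathbb R^d)$ whose frozen half-space energy at $x_0$ is $-c_0<0$. For a large constant $K$, put
$$\zeta_h=\phi\Big(\frac{x-x_0}{Kh}\Big),\qquad\Lambda=\frac1{K^2h},\qquad a=e^{-|\log h|^2},\qquad\Xi_h=a(\zeta_h,\Lambda\zeta_h).$$
The function $\Xi_h$ is smooth in $(h,x)$ and flat at $h=0$. Lemma 4.3 gives compatible data $U^s$, smooth in $(\varepsilon,\sigma,s)$, with traces $(U+s\Xi_h)|_\Gamma$.

Take $s=e^{-|\log h|^3}$ and a cutoff $\chi$ equal to $1$ near $0$. Define
$$U'=U^0+s\Xi_h+\chi\big(a^{-3}\operatorname{dist}(x,\Gamma)\big)\,(U^s-U^0-s\Xi_h).$$
These data equal $U^s$ near $\Gamma$, so they are compatible. The last bracket vanishes on $\Gamma$ and is $O(s)$ in every $C^k$. The cutoff term is thus $O(sa^{3/2})$ in $H^1$ and $O(sa^{-3k})$ in $C^k$. In particular, both $U^0$ and $U'$ are within $O(h)$ of $U$ in every $C^k$.

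For each $(\varepsilon,\sigma)$, select whichever of these two data gives the larger supremum in Theorem 4. If the conclusion fails, then along a sequence $h\to0$ both solutions $\eta,\eta'$ exist on $[0,t_h]$ and are bounded in $[\![\cdot]\!]_{m_0+2}$. Their Jacobians are then bounded below. Thus Section 6 applies to $u=\eta'-\eta$, with $\Delta=0$.

At $t=0$ we have $\pi=O(Kh)$ on the support of $\zeta_h$. Rescaling gives
$$\mathcal A_0(\zeta_h)+\Lambda^2\|\zeta_h\|_*^2+\Lambda\mathcal B_0(\zeta_h)\le(Kh)^{d-2}\big(-c_0+C/K+o(1)\big).$$
Fix $K>2C/c_0$. The cutoff term is smaller than $s\Xi_h$ by a factor $O(h^\infty)$ in $H^1$, and has zero trace. Hence, for small $h$, the initial values $u_0=u(0)$ and $u_1=u_t(0)$ satisfy
$$\|u_1\|_*^2+\mathcal A_0(u_0)+\Lambda\mathcal B_0(u_0)\le0,\qquad2(\bar\rho u_0,u_1)\ge\Lambda\|u_0\|_*^2,\qquad\|u_0\|_*^2\ge e^{-3|\log h|^3}.\tag{7.1}$$

**Step 2: energy and virial inequalities.** Define
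$$\begin{aligned}\mathcal N^2&=\sup_{[0,t]}\big([\![u]\!]_1^2+\sigma|n\cdot u|_1^2\big)+\varepsilon\int_0^t\|\nabla u_t\|^2,\\
I&=\|u\|_*^2+\int_0^t\mathcal B(u)+\frac{\mathcal B_0(u_0)}{2\Lambda},\qquad\mathcal K=\|u_t\|_*^2+\int_0^t\mathcal B(u_t)+\frac\Lambda2\mathcal B_0(u_0).\end{aligned}$$
For $t\le t_h$,
$$\|u\|+\|z\|+\|G\|+\|b\|\le Ct_h\mathcal N.\tag{7.2}$$
At $t=0$ this follows from (6.2), since $\|u_0\|\le Ch\|u_1\|$ and $\|\nabla u_0\|_\infty\le h$. For $t>0$, integrate the bounds on time derivatives in (6.1).

Integrate (3.2), using (6.1), (7.1), (7.2) and $\varepsilon\le t_h$. This gives
$$2\mathcal K-\|u_t\|_*^2+\mathcal A_t(u)\le Ct_h\mathcal N^2.\tag{7.3}$$

We have $I'=2(\bar\rho u,u_t)+\mathcal B_t(u)$. Test (3.1) with $u$, and use (3.4) and (7.2). Together with (7.3), this yields
$$I''=2\|u_t\|_*^2-2\mathcal A_t(u)+O(t_h\mathcal N^2)\ge4\mathcal K-Ct_h\mathcal N^2.\tag{7.4}$$
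Moreover, $\mathcal B_t(u)=\mathcal B_0(u_0)+2\int_0^t\mathcal B(u,u_t)+O(\varepsilon t_h\mathcal N^2)$. By Cauchy–Schwarz,
$$2|(\bar\rho u,u_t)|+\mathcal B_t(u)\le2\sqrt{I\mathcal K}+C\varepsilon t_h\mathcal N^2.\tag{7.5}$$

**Step 3: control of the errors.** We have
$$c\big(\|u\|_1^2+\sigma|n\cdot u|_1^2\big)\le\mathcal A_t(u)+C\Lambda^2\|u\|^2+C\Lambda\mathcal B_t(u).\tag{7.6}$$
If $\varepsilon\ge h/2$, this follows from (2.3). If $\sigma\ge h/2$, it follows from Lemma 2.2(a), (2.5) and Young's inequality.

By (7.3), $\mathcal K+\mathcal A_t(u)\le Ct_h\mathcal N^2$. Add $\mathcal K$ to (7.6) and use (7.5) to get
$$\mathcal K+\|u\|_1^2+\sigma|n\cdot u|_1^2\le C\Lambda^2I+Ct_h\mathcal N^2 .$$
By (7.1), $I'(0)\ge\Lambda I(0)>0$. As long as $I'>0$, taking suprema and using (2.3) gives
$$\mathcal K+\mathcal N^2\le C\Lambda^2I.\tag{7.7}$$

**Step 4: growth.** By (7.5) and (7.7), $(I'/I)^2\le4\mathcal K/I+Ct_h\Lambda^2$. Then (7.4) yields
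$$(\log I)''\ge-Ct_h\Lambda^2 .$$
Since $t_h^2\Lambda\to0$, we obtain $(\log I)'\ge\Lambda-Ct_h^2\Lambda^2\ge\Lambda/2$. Thus $I'$ stays positive on $[0,t_h]$, and
$$I(t_h)\ge\exp\Big(-3|\log h|^3+\frac{|\log h|^4}{2K^2}\Big)\longrightarrow\infty .$$
But the assumed bounds on $\eta$ and $\eta'$ imply that $I$ is bounded. This contradiction proves Theorem 4. ∎
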